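\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MAX}{\mathrm{MAX}}

\title{Prophet Inequality: A short proof that\\ order selection beats random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler inspects independent nonnegative values one at a time, may keep only one, and is compared with a prophet who always takes the largest. Bubna and Chiplunkar proved that she can guarantee a fraction $0.7258$ of the prophet's expected reward if she chooses the order of inspection. They also proved that she cannot guarantee more than $0.7254$ if the order is random, even when it is announced in advance. Their first proof is a long analysis of two competing schemes, and their second is a computer calculation.

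We give short proofs of both bounds that can be checked by hand. For order selection, we use an arrival time algorithm that Peng and Tang recently analysed by means of a control problem. We show that one integration by parts and the maximization of a quadratic suffice to reach $0.7258$. For random order, we prescribe the gambler's value function and derive the hard instance from it, so that no dynamic program has to be run.
\end{abstract}

\section{Introduction}

In the prophet inequality problem, $n$ items have independent nonnegative values with known distributions. A gambler sees the values one by one. She may accept the current item, which ends the game, or discard it for good. Her algorithm is \emph{$\Gamma$-competitive} if her expected reward is at least $\Gamma$ times the expected maximum value. When an adversary fixes the order, the best possible ratio is $\frac12$, by the work of Krengel and Sucheston \cite{KS}.

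Stopping rules of this kind correspond to posted price mechanisms, in which a seller makes take-it-or-leave-it offers to a sequence of buyers \cite{HKS,CHMS}. A seller often has some control over that sequence, which motivates the following variants.
\begin{itemize}
\item \textbf{Random Order Setting (or Prophet Secretary):} The order is a uniformly random permutation \cite{EHLM}. The problem is \emph{order-aware} if the gambler learns the permutation at the start, and \emph{order-unaware} otherwise. A ratio of $0.688$ is achievable \cite{CHLT}, and a recent preprint obtains $0.7005$ \cite{Li}. Correa, Saona and Ziliotto \cite{CSZ} proved an upper bound of $\sqrt3-1\approx0.732$, which Bubna and Chiplunkar \cite{BC} lowered to $0.7254$ for both versions. Giambartolomei, Mallmann-Trenn and Saona \cite{GMS} proved $0.7235$ for the order-unaware version.
\item \textbf{Order Selection Setting:} The gambler chooses the order. Peng and Tang \cite{PT22} obtained $0.7251$ by giving the items independent random arrival times. Bubna and Chiplunkar \cite{BC} let each item have its own threshold function and reached $0.7258$. Recently, Peng and Tang \cite{PT26} proved a ratio of about $0.7389$ analytically, and $0.745$ with computer assistance.
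\item \textbf{IID Setting:} All items have the same distribution, so the order plays no role. The optimal ratio is approximately $0.7454$ \cite{HK,Kertz,CFHOV}, and this is an upper bound for the other two settings.
\end{itemize}

\subsection{Our Results and Techniques}

We reprove the two theorems by which Bubna and Chiplunkar \cite{BC} separated order selection from random order, with the same constants. Neither proof relies on a result from the papers above.

\begin{restatable}{theorem}{selection}\label{thm:selection}
Every instance of the order selection prophet inequality problem admits a $0.7258$-competitive algorithm.
\end{restatable}

The algorithm gives each item a random arrival time and a time-dependent threshold. These are tuned so that an item is accepted with exactly $\Gamma$ times the probability that it is the maximum. The framework is that of \cite{PT22,BC}. Our thresholds are, after a change of time variable, those of the baseline kernel $K_0$ of \cite{PT26}. We claim no novelty for the algorithm, or for the facts about it in Section~\ref{sec:algorithm}, which we derive directly from the distribution functions.

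The difficulty in this framework is \emph{feasibility}: the arrival density prescribed for an item must have total mass at most one. That mass depends on the item's entire distribution and on those of its competitors. In \cite{BC}, feasibility is proved by describing the instances on which a first scheme fails and repairing them with a second scheme. In \cite{PT26}, the feasibility bound for $K_0$ is the root of an equation given by a one-dimensional control problem.

Our contribution is to remove this optimization over functions. After one integration by parts, the dependence on the past can be discarded at a small cost. What remains at time $t$ is the quadratic $(1+\lambda)(t-\lambda)$ in a single number $\lambda\in[0,t]$. We maximize it separately for each $t$ and bound the resulting integral in closed form. There is one scheme for all instances, and no numerical integration. The price is a smaller constant than those of \cite{PT26}.

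\begin{restatable}{theorem}{hardness}\label{thm:hardness}
There is an instance of the order-aware prophet secretary problem on which no algorithm is $0.7254$-competitive.
\end{restatable}

As in \cite{CSZ,BC,GMS}, the instance consists of one constant item and many IID items that are occasionally huge. The proof in \cite{BC} runs a dynamic program on $10^5$ items, once for each position of the constant, for an instance with twelve intermediate values. We instead write down the solution of the dynamic program first and read the distribution off from it. The theorem then reduces to estimating two integrals by Taylor polynomials.

\subsection{Related Work}

\textbf{Poisson Approximation:} Our thresholds imitate an instance in which every item is broken into infinitely many small pieces. Such Poisson instances appear in the work of Allaart \cite{Allaart}, and Harb \cite{Harb} uses the splitting of items systematically.

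\noindent\textbf{Extremal Distributions:} The device of defining a hard distribution through its own sequence of optimal thresholds goes back to the IID upper bound of Hill and Kertz \cite{HK}. An asymptotic analysis of the optimal thresholds also underlies the order-unaware bound of \cite{GMS}.

\noindent\textbf{Optimal Ordering:} Finding the best order for a given instance is NP-hard \cite{ASZ}. Our arguments concern only the comparison with the prophet.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:selection} to smooth distributions and fixes notation. Section~\ref{sec:algorithm} describes the algorithm, and Section~\ref{sec:feasible} proves that it is feasible. Section~\ref{sec:random} proves Theorem~\ref{thm:hardness} and does not depend on the earlier sections. Its arithmetic is in Appendix~\ref{app:arithmetic}.

\section{Preliminaries: The Order Selection Setting}\label{sec:prelim}

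Item $i\in[n]$ has value $X_i$ with distribution function $F_i$, and the values are independent. We write $\ALG$ for the accepted value, which is $0$ if nothing is accepted. We may assume that $n\ge2$ and $0<\E[\max_iX_i]<\infty$. Indeed, if the expectation is infinite then some item has infinite mean and the gambler takes that item, and the other excluded cases are trivial.

\subsection{Smooth Instances}

Call an instance \emph{smooth} if each $X_i$ is integrable and has a continuous, strictly positive density on $\R$. Smooth instances take negative values, and serve only as a tool.

\begin{lemma}\label{lem:smooth}
Let $0<\Gamma'<\Gamma$. If every smooth instance has an algorithm with $\E[\ALG]\ge\Gamma\cdot\E[\max_iX_i]$, then every nonnegative instance has a $\Gamma'$-competitive algorithm.
\end{lemma}

\begin{proof}
The gambler draws independent standard Gaussians $Z_i$ and runs the algorithm for the smooth instance $X_i+\epsilon Z_i$. Since the noise has mean zero and is independent of the values, $\E[\max_i(X_i+\epsilon Z_i)]\ge\E[\max_iX_i]$. Her true reward differs from the simulated one by at most $\epsilon\sum_i|Z_i|$. She therefore earns at least $\Gamma\cdot\E[\max_iX_i]-n\epsilon$ in expectation, which suffices for small $\epsilon>0$.
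\end{proof}

From here until the end of Section~\ref{sec:feasible}, we fix a smooth instance and put $\Gamma=0.726$.

\subsection{Arrival Times and Notation}

Time runs over $(0,\infty)$. Let $G_i=\prod_{j\ne i}F_j$ be the distribution function of the best competitor of item $i$. Define $\tau(t)$ and $\lambda_i(t)$ by
\[
\prod_jF_j(\tau(t))=e^{-t}\qquad\text{and}\qquad F_i(\tau(t))=e^{-\lambda_i(t)}.
\]
Then $\tau$ is a decreasing $C^1$ bijection from $(0,\infty)$ to $\R$, and
\begin{equation}\label{eq:lambda}
0<\lambda_i(t)<t,\qquad \sum_i\lambda_i(t)=t,\qquad G_i(\tau(t))=e^{\lambda_i(t)-t}.
\end{equation}
We also use two functions that do not depend on the instance. With $b=1/\Gamma-1$, let
\[
D(t)=1+t+be^t\qquad\text{and}\qquad g(t)=\Gamma e^{-t}D(t)=1-\Gamma+\Gamma(1+t)e^{-t}.
\]
Note that $g(0)=1$, $g\ge1-\Gamma$, and $g'/g=-t/D$.

\section{An Independent Arrival Time Algorithm}\label{sec:algorithm}

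\textbf{Informal Description:} The game will still be running at time $t$ with probability $g(t)$. It therefore stops at rate $-g'(t)=\Gamma te^{-t}$, and we give item $i$ the share $\Gamma\lambda_i(t)e^{-t}$ of this rate. We also want the threshold that item $i$ faces to be distributed like its best competitor, with total mass $\Gamma$. These two requirements determine the thresholds and the arrival times.

\begin{lemma}\label{lem:thresholds}
For each $i$ there is a decreasing $C^1$ bijection $\tau_i:(0,\infty)\to\R$ such that $y_i(t)=G_i(\tau_i(t))$ satisfies
\begin{align}
-y_i'(t)\cdot\bigl(1-F_i(\tau_i(t))\bigr)&=\lambda_i(t)e^{-t},\label{eq:rate}\\
y_i(t)&\le(1+\lambda_i(t))e^{-t}.\label{eq:bound}
\end{align}
\end{lemma}

\begin{proof}
Write $G_i=A+B$, where
\[
A(x)=\int_{-\infty}^x(1-F_i)\,G_i'\qquad\text{and}\qquad B(x)=\int_{-\infty}^xF_i\,G_i'.
\]
Both functions have positive continuous derivatives. Let
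\[
C(t)=(1+\lambda_i(t))e^{-t}-B(\tau(t)).
\]
By \eqref{eq:lambda}, the derivative of $B(\tau(t))$ is $e^{-\lambda_i}(e^{\lambda_i-t})'=(\lambda_i'-1)e^{-t}$. Hence $C'=-\lambda_ie^{-t}<0$. Moreover, $C(0^+)=1-B(\infty)=A(\infty)$ and $C(\infty)=0=A(-\infty)$. So the equation
\[
A(\tau_i(t))=C(t)
\]
defines a decreasing $C^1$ bijection $\tau_i$, and differentiating it gives \eqref{eq:rate}.

Since $1+\lambda_i\le e^{\lambda_i}$, we have $C\le G_i(\tau)-B(\tau)=A(\tau)$, and so $\tau_i\le\tau$. It follows that
\[
y_i=A(\tau_i)+B(\tau_i)\le C+B(\tau)=(1+\lambda_i)e^{-t}.\qedhere
\]
\end{proof}

\noindent\textbf{Formal Description:} Define
\[
g_i(t)=\exp\left(-\int_0^t\frac{\lambda_i(u)}{D(u)}\,du\right),\qquad
r_i(t)=\prod_{j\ne i}g_j(t),\qquad
f_i(t)=\frac{-\Gamma\,y_i'(t)}{r_i(t)}\ge0.
\]
Since $\sum_i\lambda_i=t$ and $g'/g=-t/D$, we have $\prod_ig_i=g$, and therefore
\begin{equation}\label{eq:r}
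r_i=g/g_i\ge g.
\end{equation}
The algorithm is as follows.
\begin{itemize}
\item Each item $i$ independently draws an arrival time $t_i$ with density $f_i$ on $(0,\infty)$. With the remaining probability, $t_i=\infty$.
\item The items are inspected in increasing order of $t_i$.
\item The first item with $t_i<\infty$ and $X_i>\tau_i(t_i)$, if there is one, is accepted.
\end{itemize}
We call the algorithm \emph{feasible} if $\int_0^\infty f_i\le1$ for every $i$, so that the first step makes sense.

\begin{lemma}\label{lem:guarantee}
If the algorithm is feasible, then $\E[\ALG]=\Gamma\cdot\E[\max_iX_i]$.
\end{lemma}

\begin{proof}
By \eqref{eq:rate} and \eqref{eq:r}, the probability that item $j$ arrives before time $t$ and beats its threshold is
\[
\int_0^tf_j\cdot\bigl(1-F_j(\tau_j)\bigr)\,du=\int_0^t\frac{\Gamma\lambda_je^{-u}g_j}{g}\,du=\int_0^t\frac{\lambda_jg_j}{D}\,du=1-g_j(t).
\]
These events are independent for different items. So if item $i$ arrives at time $t$, it is reached with probability $r_i(t)$, whatever its value. Given $X_i=x$, it is therefore accepted with probability
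\[
\int_{\tau_i^{-1}(x)}^\infty f_i(t)\,r_i(t)\,dt=\Gamma\int_{\tau_i^{-1}(x)}^\infty-y_i'(t)\,dt=\Gamma\,G_i(x).
\]
Given $X_i=x$, the prophet takes item $i$ with probability $G_i(x)$. Thus $\E[\ALG]=\Gamma\sum_i\E[X_iG_i(X_i)]=\Gamma\cdot\E[\max_iX_i]$.
\end{proof}

\section{Feasibility of the Algorithm}\label{sec:feasible}

\begin{lemma}\label{lem:feasible}
For every $i$, we have $\int_0^\infty f_i(t)\,dt<1$.
\end{lemma}

\begin{proof}
From its definition, $r_i$ satisfies $(1/r_i)'=(t-\lambda_i)/(Dr_i)$. By \eqref{eq:bound} and \eqref{eq:r},
\[
\frac{\Gamma y_i}{r_i}\le\frac{\Gamma(1+\lambda_i)e^{-t}}{g}=\frac{1+\lambda_i}{D}.
\]
We integrate by parts, using $y_i(0^+)=r_i(0)=1$, $y_i(\infty)=0$ and $r_i\ge1-\Gamma$:
\begin{equation}\label{eq:key}
\int_0^\infty f_i\,dt=\Gamma+\int_0^\infty\frac{\Gamma y_i}{r_i}\cdot\frac{t-\lambda_i}{D}\,dt
\le\Gamma+\int_0^\infty\frac{(1+\lambda_i)(t-\lambda_i)}{D^2}\,dt.
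\end{equation}
It remains to bound the last integral, which we split at $t=1$.

For $t\le1$, the numerator equals $t-\lambda_i(1-t+\lambda_i)\le t$. Also $e^t\ge1+t$ gives $D\ge(1+t)/\Gamma$. This range contributes at most
\[
\Gamma^2\int_0^1\frac{t\,dt}{(1+t)^2}=\Gamma^2\left(\ln2-\frac12\right)<0.102.
\]

For $t\ge1$, the numerator is at most $(1+t)^2/4$, because its two factors add up to $1+t$. Also $1+t\le3e^{(t-2)/3}$ gives
\[
\frac{D}{1+t}\ge1+z,\qquad\text{where } z=\frac b3\,e^{2(t+1)/3}.
\]
We have $dt=\frac32\,dz/z$, and at $t=1$ we have $z=be^{4/3}/3>0.377\cdot3.79/3>10/21$. This range contributes at most
\[
\frac38\int_{10/21}^\infty\frac{dz}{z(1+z)^2}=\frac38\left(\ln\frac{31}{10}-\frac{21}{31}\right)<0.171.
\]

Altogether, $\int_0^\infty f_i<0.726+0.102+0.171<1$.
\end{proof}

\selection*
\begin{proof}
By Lemmas~\ref{lem:guarantee} and~\ref{lem:feasible}, the algorithm earns $0.726\cdot\E[\max_iX_i]$ on every smooth instance. Apply Lemma~\ref{lem:smooth} with $\Gamma'=0.7258$.
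\end{proof}

\begin{remark}
The order of the two steps in \eqref{eq:key} matters. Replacing $r_i$ by $g$ before integrating by parts would put $t$ in place of $t-\lambda_i$. This would charge an item for the chance that it has itself ended the game, and a dominant item would then be feasible only up to $\Gamma=1-1/e$. After the integration by parts, the factor $t-\lambda_i$ already records that an item does not block itself, and the crude bound $r_i\ge g$ is affordable.
\end{remark}

\section{The Random Order Setting (Prophet Secretary)}\label{sec:random}

\hardness*
\begin{proof}
We define a family of instances indexed by $N$, and bound the two rewards as $N\to\infty$.

\medskip\noindent\textbf{Construction:} Let $s=0.62$ and $T=1+s$. For $t\ge0$, define
\[
\lambda(t)=\begin{cases}1/3&0\le t<1,\\ \frac34(T-t)^2&1\le t<T,\\ 0&t\ge T,\end{cases}
\qquad w(t)=\exp\left(\int_t^\infty\lambda\right),\qquad V(t)=\int_0^tw.
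\]
The function $\lambda$ is right-continuous, and it is nonincreasing because $\frac34s^2<\frac13$. Since $w\ge1$, the function $V$ is an increasing bijection of $[0,\infty)$. Put $\ell=\lambda\circ V^{-1}$.

Fix an integer $N>V(T)$; in particular $N\ge2$. The instance has one item of constant value $V(s)$, and $N$ independent copies of a variable $X\in[0,N]$ with
\[
\Pp[X>x]=\frac{\ell(x)}N+\frac1{N^2}\qquad\text{for }0\le x<N.
\]
Since $\lambda w=-w'$ away from $t=1$, we have, for all $t\ge0$,
\begin{equation}\label{eq:excess}
\E\bigl[(X-V(t))^+\bigr]\le\frac1N\left(1+\int_{V(t)}^\infty\ell\right)=\frac1N\left(1+\int_t^\infty\lambda w\right)=\frac{w(t)}N.
\end{equation}

\medskip\noindent\textbf{The Prophet:} The maximum value is at least $V(s)$. For $V(s)\le x<N$, it exceeds $x$ with probability at least $1-e^{-\ell(x)-1/N}$. Its expectation is therefore at least
\[
V(s)+\int_{V(s)}^{V(T)}\bigl(1-e^{-\ell(x)}\bigr)\,dx+\bigl(N-V(T)\bigr)\bigl(1-e^{-1/N}\bigr).
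\]
As $N\to\infty$, this tends to
\[
\MAX=V(s)+\int_s^T\bigl(1-e^{-\lambda(t)}\bigr)w(t)\,dt+1.
\]

\medskip\noindent\textbf{The Optimal Algorithm:} Once the order is known, the optimal expected reward is given by backward induction. The empty sequence is worth $0=V(0)$. Placing an item $Y$ in front of a sequence worth $x$ gives a sequence worth $\E[\max(Y,x)]$, which is nondecreasing in $x$.

Let $\delta=1/(N-1)\le1$. On $[t,t+\delta]$ we have $w\ge w(t)e^{-\delta/3}\ge w(t)/(1+\delta)$, and $\delta/(1+\delta)=1/N$. So \eqref{eq:excess} gives
\[
\E[\max(X,V(t))]\le V(t)+\frac{w(t)}N\le V(t+\delta).
\]
Thus a copy of $X$ advances the argument of $V$ by at most $\delta$, while the constant item changes it from $t$ to $\max(t,s)$. If exactly $k$ copies come after the constant, the gambler earns at most
\[
V\bigl(\max(k\delta,s)+(N-k)\delta\bigr)=V\bigl(N\delta+(s-k\delta)^+\bigr).
\]
In a random order, $k$ is uniform on $\{0,\ldots,N\}$. As $N\to\infty$, the average of this bound tends to
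\[
\OPT=\int_0^1V\bigl(1+(s-u)^+\bigr)\,du=V(1)+\int_1^T(T-t)\,w(t)\,dt.
\]

\medskip\noindent\textbf{The Ratio:} Let $\omega=e^{s^3/4}$. Then $w(t)=\omega e^{(1-t)/3}$ for $t\le1$, and $w(T-u)=e^{u^3/4}$ for $0\le u\le s$. Hence
\begin{align}
\OPT&=3\omega\bigl(e^{1/3}-1\bigr)+\int_0^sue^{u^3/4}\,du,\label{eq:opt}\\
\MAX&=1+3\omega\bigl(e^{1/3}-1+e^{-1/3}-e^{-s/3}\bigr)+\int_0^s\bigl(1-e^{-3u^2/4}\bigr)e^{u^3/4}\,du.\label{eq:max}
\end{align}
Appendix~\ref{app:arithmetic} shows that $\OPT<1.45658$ and $\MAX>2.00798$. Since $0.7254\cdot2.00798>1.456588$, we have $\OPT<0.7254\cdot\MAX$. Every sufficiently large $N$ therefore gives the required instance.
\end{proof}

\begin{remark}
With $\lambda\equiv0$, the same argument gives $\OPT=1+s^2/2$ and $\MAX=1+s$. The choice $s=\sqrt3-1$ then recovers the bound of \cite{CSZ}.
\end{remark}

\appendix
\section{Evaluation of \texorpdfstring{\eqref{eq:opt} and \eqref{eq:max}}{the Two Rewards}}\label{app:arithmetic}

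For $s=0.62$ we have
\[
\omega=1.0613927\ldots,\quad e^{1/3}=1.3956124\ldots,\quad e^{-1/3}=0.7165313\ldots,\quad e^{-s/3}=0.8132907\ldots,
\]
and so
\[
3\omega\bigl(e^{1/3}-1\bigr)<1.259702\qquad\text{and}\qquad3\omega\bigl(e^{1/3}-1+e^{-1/3}-e^{-s/3}\bigr)>0.951600.
\]
For $0\le u\le s$ we have $u^3/4<0.06$, and $e^{0.06}/2<8/15$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
e^{u^3/4}\le1+\frac{u^3}4+\frac{u^6}{30}\le1+0.26u^3.
\end{equation}
By the first inequality, the integral in \eqref{eq:opt} is at most
\[
\frac{s^2}2+\frac{s^5}{20}+\frac{s^8}{240}<0.196872.
\]
Hence $\OPT<1.259702+0.196872<1.45658$.

For the integral in \eqref{eq:max}, write $x=3u^2/4$ and note that $\int_0^sxe^{u^3/4}\,du=\omega-1$. For $0\le u\le s$,
\[
0\le x-(1-e^{-x})\le\frac{x^2}2-\frac{x^3}6+\frac{x^4}{24}=\frac{9u^4}{32}-\frac{9u^6}{128}+\frac{27u^8}{2048}\le\frac{9u^4}{32}-0.065u^6.
\]
By the second inequality in \eqref{eq:taylor}, the integral falls short of $\omega-1$ by at most
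\[
\int_0^s\left(\frac{9u^4}{32}-0.065u^6\right)(1+0.26u^3)\,du
=\frac{9s^5}{160}-\frac{0.065s^7}7+\frac{2.34s^8}{256}-0.00169s^{10}<0.005012.
\]
Hence $\MAX>1+0.951600+0.061392-0.005012=2.00798$.

\end{document}
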